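\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
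\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title[Local Completeness in the CAR Algebra and the Hyperfinite Factor]{Local Completeness Implies Completeness in the CAR Algebra and the Hyperfinite $\mathrm{II}_1$ Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $\sigma$-weakly dense $*$-subalgebra of the hyperfinite $\mathrm{II}_1$ factor whose maximal commutative $*$-subalgebras are $\sigma$-weakly closed is the whole factor. This answers a question of Thom. We deduce it from a theorem in the norm topology, which solves the local completeness problem of Behncke and Cuntz for the CAR algebra: a dense $*$-subalgebra of the CAR algebra whose maximal commutative $*$-subalgebras are complete is itself complete. The proof expresses an arbitrary element by a formula of bounded length in exponentials and sums of commuting series. Its main ingredient is an approximate solution of a commutator equation whose norm stays bounded as the error tends to zero.
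\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this paper is to show that, in the CAR algebra and in the hyperfinite $\mathrm{II}_1$ factor, closedness of a dense $*$-subalgebra can be tested on its commutative parts. Behncke and Cuntz \cite{BC} call a normed $*$-algebra a \emph{local $C^*$-algebra} if all of its maximal commutative $*$-subalgebras are $C^*$-algebras. The local completeness problem is to decide when such an algebra is complete. They proved completeness for local $C^*$-algebras that are dense in the compact operators, or in an $AW^*$-algebra with no summand of type $\mathrm{II}_1$. Earlier, Pedersen \cite{Ped} had shown that a $C^*$-algebra of operators is weakly closed as soon as its maximal commutative $*$-subalgebras are.

In 2010, Thom \cite{Thom} posed the corresponding question for von Neumann algebras. Let $\fB$ be a $\sigma$-weakly dense $*$-subalgebra of a von Neumann algebra $\fM$, not assumed to be norm closed, and suppose that every maximal commutative $*$-subalgebra of $\fB$ is $\sigma$-weakly closed. Must $\fB=\fM$? He pointed out that \cite{BC} and \cite{Ped} give a positive answer when $\fM$ has no part of type $\mathrm{II}_1$, and he asked specifically about the hyperfinite $\mathrm{II}_1$ factor $\fR$. To our knowledge this case has remained open. We settle it in Theorem \ref{thm:R}.

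\begin{thm*}
Let $\fB$ be a $\sigma$-weakly dense $*$-subalgebra of $\fR$. If every maximal commutative $*$-subalgebra of $\fB$ is $\sigma$-weakly closed, then $\fB=\fR$.
\end{thm*}

Most of the work goes into the following statement, which is Corollary \ref{cor:CAR}.

\begin{thm*}
Let $\fB$ be a norm dense $*$-subalgebra of the CAR algebra $M_{2^\infty}$. If every maximal commutative $*$-subalgebra of $\fB$ is norm closed, then $\fB=M_{2^\infty}$.
\end{thm*}

One has to sum a rapidly convergent series whose terms do not commute, using only series whose terms do. If $\fB$ contained a sequence of isometries with orthogonal ranges, one could move the terms into orthogonal corners. The trace rules this out. We use instead the fact that a commutator with a Clifford generator deletes that generator from an even monomial. Generators can therefore serve as removable labels. In \S\ref{sec:local} we show that $\fB$ contains a generating Clifford system, and we identify some series that can be summed in $\fB$.

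In \S\ref{sec:equations} we study equations of the form
\[
\sum_{i,a} a\,[T_i,Z_{i,a}]=z .
\]
The number of terms is fixed, the coefficients $a$ lie in a fixed copy of $M_2(\C)$, and $z$ lies in an arbitrarily large finite-dimensional Clifford algebra. The unknowns $Z_{i,a}$ may not involve the generators of that algebra. Each $T_i$ is a product of two exponentials, whose exponents we may perturb slightly in a few commuting directions. Although these directions are few, the iterated commutators in the expansion of an exponential reach the whole algebra. This is the mechanism behind Kalman's rank criterion in control theory \cite{KHN}. With a single $T_i$ we obtain approximate solutions with a polynomial loss in a weighted norm. The exponent of the loss does not depend on the dimension, and we remove the loss by using $24$ independent copies. The use of product weights in this step is akin to Smolyak's tensor product construction \cite{Smo}.

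In \S\ref{sec:main} we iterate these solutions and obtain the theorem on the CAR algebra. We then pass to $\fR$ by means of Sait\^o's noncommutative Lusin theorem \cite{Sai}. Finite-dimensional approximation is essential to the proof, and we make no claim about $\mathrm{II}_1$ factors other than $\fR$.

\section{Local subalgebras and Clifford systems}\label{sec:local}

\subsection{Notation and conventions}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and we put $(\ad x)(y)=[x,y]=xy-yx$. An element $x$ is \emph{skew} if $x^*=-x$.

A \emph{Clifford system} in a unital $C^*$-algebra is a sequence $(\gamma_j)_{j\in\N}$ of pairwise anticommuting self-adjoint unitaries. For $S\subset\N$, let $\Cl(S)$ be the unital $C^*$-algebra generated by the $\gamma_j$ with $j\in S$. We use the following standard facts; see, for example, \cite{PR}.

The algebra $\Cl(\N)$ is isomorphic to $M_{2^\infty}$. The \emph{monomials} $\gamma_{j_1}\cdots\gamma_{j_m}$, where $m\ge0$ and $j_1<\dots<j_m$, are orthonormal for its trace $\tau$. Every bijection $S\to S'$ induces an isomorphism $\Cl(S)\to\Cl(S')$. The automorphism $\gamma_j\mapsto-\gamma_j$ defines the \emph{even} and \emph{odd} elements. If $S\cap S'=\varnothing$, then even elements of $\Cl(S)$ commute with all of $\Cl(S')$, and odd elements of $\Cl(S)$ anticommute with odd elements of $\Cl(S')$.

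For $n=2r+1$, the even part $\fE_n$ of $\Cl([n])$ is isomorphic to $M_{2^r}(\C)$. The element
\[
\Omega_n=\mathrm{i}^r\gamma_1\cdots\gamma_n
\]
is an odd self-adjoint unitary in the center of $\Cl([n])$.

A \emph{weight} on $S$ is a function $w\colon S\to[1,\infty)$. The weight $w(\mu)$ of a monomial is the product of the weights of its indices. For $y\in\Cl(S)$ we put
\[
\norm{y}_w=\sum_\mu|\tau(\mu^*y)|\,w(\mu),
\]
where $\mu$ runs over the monomials of $\Cl(S)$. The elements with $\norm y_w<\infty$ form a Banach algebra $X_w$ with isometric involution, and $\norm y\le\norm y_w$. A norm without a subscript is the $C^*$-norm. The norm of a tuple is always the sum of the norms of its entries.

\subsection{Series in local subalgebras}

\begin{defn}
A $*$-subalgebra $\fB$ of a $C^*$-algebra is \emph{locally complete} if its maximal commutative $*$-subalgebras are norm closed. A $*$-subalgebra of a von Neumann algebra is \emph{locally weakly closed} if its maximal commutative $*$-subalgebras are $\sigma$-weakly closed.
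\end{defn}

By Zorn's lemma, these conditions say that $\fB$ contains the norm closure, respectively the $\sigma$-weak closure, of each of its commutative $*$-subalgebras. In particular, the second condition implies the first. A locally complete subalgebra containing $1$ is closed under continuous functional calculus of normal elements. It also contains the sum of any norm convergent series of commuting skew elements of $\fB$. In the locally weakly closed case the same holds for bounded Borel functional calculus and for strongly convergent series, and $\fB$ contains the limits of its monotone sequences of projections.

The next lemma sums series in which each generator occurs in only a few terms.

\begin{lem}\label{lem:series}
There are numbers $\lambda_p>0$ with $\sum_p\lambda_p\le1$ and the following property. Let $\fB$ be a locally complete subalgebra containing a Clifford system, and let $I_1,I_2,\dots$ be pairwise disjoint nonempty finite subsets of $\N$. If
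\[
y_p\in\Cl(I_{p-2}\cup I_{p-1}\cup I_p\cup I_{p+1})\quad\text{and}\quad\norm{y_p}\le\lambda_p\qquad(p\ge3),
\]
then $\sum_{p\ge3}y_p\in\fB$.
\end{lem}

\begin{proof}
An absolutely convergent series of even elements supported on pairwise disjoint finite sets has its sum in $\fB$. Indeed, the real parts of its terms commute, and so do the imaginary parts.

Let $(\gamma'_k)$ be any sequence of distinct generators. By separating even and odd $k$, we see that the self-adjoint element
\[
H=\frac{\mathrm i}{2}\sum_{k\ge1}2^{-k}\gamma'_{k+1}\gamma'_k
\]
lies in $\fB$. With $\beta_k=\mathrm i^{k-1}\gamma'_k$ and $\beta_0=0$, we have $[H,\beta_k]=2^{-k}\beta_{k+1}+2^{1-k}\beta_{k-1}$. Hence
\[
g=e^H\gamma'_1e^{-H}=\sum_{k\ge1}f_k\beta_k\in\fB,
\]
where $(f_k)$ is a summable sequence of strictly positive numbers that does not depend on $(\gamma'_k)$. Set $\lambda_p=2^{-p}\min(1,f_1,\dots,f_p)$.

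It suffices to sum over one residue class $p_1<p_2<\cdots$ modulo $5$. The sets $I_{p_k-2}\cup\dots\cup I_{p_k+2}$ are then pairwise disjoint. The even parts of the $y_{p_k}$ are covered by the first paragraph, so we may assume that every $y_{p_k}$ is odd. Choose $\gamma'_k$ with index in $I_{p_k+2}$. Since $p_k\ge k$, the series
\[
u=\sum_k(2\,\mathrm i^{k-1}f_k)^{-1}\gamma'_ky_{p_k}
\]
converges absolutely, and $u\in\fB$ by the first paragraph. Finally, $[\gamma'_l,\gamma'_ky_{p_k}]=2\delta_{kl}y_{p_k}$, so $\sum_ky_{p_k}=[g,u]\in\fB$.
\end{proof}

\subsection{Clifford systems in dense subalgebras}

The following is a variant of the usual perturbation argument for matrix units, which goes back to Glimm \cite{Gli} in the norm setting. We give the proof because all perturbations must be carried out inside $\fB$.

\begin{lem}\label{lem:system}
Let $\fB$ be a norm dense, locally complete subalgebra of $M_{2^\infty}$, or a $\sigma$-weakly dense, locally weakly closed subalgebra of $\fR$. Then $\fB$ contains a Clifford system that generates $M_{2^\infty}$ as a $C^*$-algebra, respectively $\fR$ as a von Neumann algebra.
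\end{lem}

\begin{proof}
Write $\fM$ for the ambient algebra. Distances are measured in the $C^*$-norm in the first case and in $\norm\cdot_2$ in the second. The self-adjoint contractions of $\fB$ are dense in those of $\fM$; in the second case this is the Kaplansky density theorem.

We first check that $1\in\fB$. In the first case $\fB$ contains a positive invertible element, and we use functional calculus. In the second, let $e\in\fB$ be the sum of a maximal orthogonal family of projections of $\fB$. If $e\ne1$, then $(1-e)\fB(1-e)\subset\fB$ contains a nonzero positive element, whose support contradicts maximality.

Call two anticommuting self-adjoint unitaries a \emph{Pauli pair}. Let $\delta>0$ be small, and let $s,t\in\fM$ be self-adjoint contractions such that $s^2-1$, $t^2-1$ and $st+ts$ are within $\delta$ of zero. We claim that $(s,t)$ is within $O(\delta)$ of a Pauli pair in $\fB$. Choose self-adjoint contractions $b,c\in\fB$ within $\delta$ of $s,t$, and put
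\[
s'=2\chi_{(0,\infty)}(b)-1,\qquad c'=\tfrac12(c-s'cs'),\qquad t'=\sgn(c').
\]
Since $1-|\xi|\le1-\xi^2$ on $[-1,1]$, the elements $s',t'$ are within $O(\delta)$ of $s,t$. They anticommute. In the first case $b$ and $c'$ are invertible, so $(s',t')$ is a Pauli pair in $\fB$.

In the second case $s',t'\in\fB$, and the projection $e=1-t'^2$ commutes with $s'$ and satisfies $\norm e_2=O(\delta)$. It remains to find a Pauli pair of the corner $e\fB e$, which we then add to $(s'(1-e),t')$. Take a maximal orthogonal family of nonzero projections $e_\alpha\in e\fB e$ such that each $e_\alpha\fB e_\alpha$ has a Pauli pair $(s_\alpha,t_\alpha)$. The sums $\sum s_\alpha$ and $\sum t_\alpha$ lie in $\fB$. Suppose that $e'=e-\sum e_\alpha$ is nonzero. By density, $e'\fB e'$ contains a projection $f\ne0,e'$, and there is a nonzero $y\in f\fB(e'-f)$. Then $t_0=\sgn(y+y^*)$ and $s_0=(2f-e')t_0^2$ form a Pauli pair under $t_0^2\le e'$, contrary to maximality. Thus $e'=0$, and the claim follows.

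Now suppose that $\fF\subset\fB$ is the matrix algebra generated by finitely many mutually commuting Pauli pairs. Then $\fM=\fF\otimes(\fF'\cap\fM)$ and $\fF'\cap\fM\cong\fM$. The trace-preserving conditional expectation onto $\fF'\cap\fM$ is an average over a finite group of unitaries of $\fF$, so it preserves $\fB$. Consequently $\fF'\cap\fB$ satisfies the hypotheses of the lemma in $\fF'\cap\fM$.

Given $x\in\fM$ and $\varepsilon>0$, choose mutually commuting Pauli pairs $(s_1,t_1),\dots,(s_m,t_m)$ in $\fF'\cap\fM$ which together with $\fF$ generate an algebra at distance less than $\varepsilon$ from $x$. Use the claim in $\fF'\cap\fM$ to replace $(s_1,t_1)$ by a nearby pair in $\fB$, and adjoin this pair to $\fF$. Next apply the claim to the expectations of $s_2,t_2$ onto the new relative commutant, and continue. By starting with sufficiently small errors, we obtain an enlargement of $\fF$ inside $\fB$ whose distance from $x$ is less than $\varepsilon$.

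Repeating this along a dense sequence yields mutually commuting Pauli pairs $(s_k,t_k)_{k\in\N}$ in $\fB$ that generate $\fM$. The Jordan--Wigner formulas
\[
\gamma_{2k-1}=s_k\prod_{l<k}(\mathrm is_lt_l),\qquad\gamma_{2k}=t_k\prod_{l<k}(\mathrm is_lt_l)
\]
give the required Clifford system.
\end{proof}

\section{Commutator equations with exponential coefficients}\label{sec:equations}

In this section we work in $\Cl(\N)$. The subalgebra $\fB$ plays no role until \S\ref{sec:main}.

\subsection{Regular elements}

Let $\fD$ be the commutative $C^*$-algebra generated by the elements $\mathrm i\gamma_{2k}\gamma_{2k+1}$, $k\ge1$. For $n=2r+1\ge3$, put
\[
q_n=\frac{1-\mathrm i\gamma_{2r-1}\gamma_{2r}}2\prod_{k<r}\frac{1+\mathrm i\gamma_{2k-1}\gamma_{2k}}2 .
\]
This is a minimal projection of $\fE_n$. The projections $q_3,q_5,q_7,\dots$ are pairwise orthogonal.

\begin{defn}
For a skew element $G\in\fE_n$, let $V_G$ be the complex linear span of the elements $(\ad G)^j(q_n)$, $j\ge0$. We call $G$ \emph{regular in} $\fE_n$ if $V_G+\gamma_1\gamma_2V_G=\fE_n$.
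\end{defn}

\begin{lem}\label{lem:regular}
For every skew $G\in\fE_n$ there are skew elements $v\in\fD\cap\fE_n$ of arbitrarily small norm such that $G+v$ is regular in $\fE_n$.
\end{lem}

\begin{proof}
Identify $\fE_n$ with $M_d(\C)$, $d=2^r$, so that the elements $\mathrm i\gamma_{2k}\gamma_{2k+1}$ with $k\le r$ generate the diagonal matrices. The least index of a nontrivial diagonal monomial is even, while the least index of a nontrivial monomial occurring in $q_n$ is odd. Hence the diagonal part of $q_n$ is $d^{-1}1$. As $q_n$ has rank one, all of its matrix entries are nonzero.

Let $v_0=\mathrm i\operatorname{diag}(2,2^2,\dots,2^d)$. The differences $2^j-2^l$ with $j\ne l$ are distinct and nonzero. By polynomial interpolation, $V_{v_0}$ contains every matrix with zero diagonal. If $y$ is diagonal, then $\gamma_2\gamma_1y$ has zero diagonal, because it anticommutes with $\mathrm i\gamma_2\gamma_3$. Thus $v_0$ is regular.

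We can therefore choose a basis of $\fE_n$ from the elements $(\ad v_0)^j(q_n)$ and $\gamma_1\gamma_2(\ad v_0)^j(q_n)$. If $v_0$ is replaced by $v_0+sG$, the determinant of these elements is a polynomial in $s$ that does not vanish at zero. So $v_0+sG$ is regular for all but finitely many real $s$. Regularity is preserved by nonzero real scaling, and we take $v=s^{-1}v_0$ with $s$ large.
\end{proof}

\subsection{Approximate solutions with a polynomial loss}

We fix the set of eight unitaries
\[
\cA=\{1,\mathrm i\}\cdot\{1,\gamma_1,\gamma_2,\gamma_1\gamma_2\}.
\]
The point of the next proposition is that the exponent $24$ does not depend on $n$ or $G$. In the proof every monomial receives its own finite set of generators as a label. This includes the monomials formed from earlier labels.

\begin{prop}\label{prop:loss}
Let $n\ge3$ be odd, let $G$ be regular in $\fE_n$, let $c\in\fE_n$ be unitary, and let $\sigma>0$. Let $\cL\subset\N\setminus[n]$ be infinite. Then there exist a weight $w$ on $[n]\cup\cL$ equal to $1$ on $[n]$, a constant $C$, and even skew elements
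\[
K_k\in\Cl(\cL),\qquad h_k\in q_n\Cl([n]\cup\cL)q_n\qquad(k\in\N),
\]
each involving finitely many generators, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $\sum_k(\norm{K_k}+\norm{h_k})\le\sigma$.
\item Put $K=\sum_kK_k$, $h=\sum_kh_k$ and $T=e^{G+K+h}e^{-K}c$. For each monomial $\mu$ of $\Cl([n]\cup\cL)$ there is $Z\in\Cl(\cL)^{\cA}$ such that
\[
\norm Z\le Cw(\mu)^{24}\qquad\text{and}\qquad\Bigl\lVert\sum_{a\in\cA}a[T,Z_a]-\mu\Bigr\rVert_w\le\frac12 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $q=q_n$, and put
\[
m_j=\int_0^1\frac{s^j}{j!}\,e^{s\ad G}(q)\,ds\in\fE_n\qquad(j\ge0).
\]
A linear functional that vanishes on every $m_j$ vanishes on $e^{s\ad G}(q)$ for all $s\in[0,1]$, and hence on $V_G$. We may therefore fix $J\ge1$ such that the elements $m_j$ and $\gamma_1\gamma_2m_j$ with $0\le j\le J$ span $\fE_n$.

The construction depends on a large parameter $L\ge1$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $n$, $G$, $c$ and $J$. In particular, such constants do not depend on $L$ or on the indices $k,l$ below.

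\smallskip
\emph{Step 1: The weight.}
Partition $\cL$ into sets $\cL_1,\cL_2,\dots$ of size $b=8(J+1)$. Denote the generators indexed by $\cL_k$ by $\gamma_{k,a,j}$, where $a\in\cA$ and $0\le j\le J$. Put
\[
\fF_k=\Cl([n]\cup\cL_1\cup\dots\cup\cL_{k-1}).
\]
Set $w=1$ on $[n]$. Suppose that $w$ has been defined on $\cL_1\cup\dots\cup\cL_{k-1}$. Let $\mu_k$ be a monomial of least weight among the monomials of $\fF_k$ other than $\mu_1,\dots,\mu_{k-1}$, and give each index in $\cL_k$ the weight
\[
w_k=L\,w(\mu_k)^8 .
\]
A candidate for $\mu_{k+1}$ either was a candidate for $\mu_k$ or has weight at least $w_k$. Hence $(w_k)$ is nondecreasing.

Let $\theta=1/(4J)$, $\kappa_k=w_k^{-\theta}$ and $\rho=2^ne^bL^{-\theta}$. We take $L$ so large that $\rho\le1$. Summing over all monomials $\mu$ of $\fF_k$, we find
\[
\sum_{l\le k}\kappa_l\le L^{-\theta}\sum_\mu w(\mu)^{-8\theta}\le2^nL^{-\theta}\prod_{l<k}(1+\kappa_l)^b\le2^nL^{-\theta}\exp\Bigl(b\sum_{l<k}\kappa_l\Bigr).
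\]
Induction on $k$ now gives
\begin{equation}\label{eq:summable}
\sum_kw_k^{-1/2}\le\sum_k\kappa_k\le\rho .
\end{equation}
In particular $w(\mu_k)\to\infty$. By the minimality in the choice of $\mu_k$, every monomial of $\Cl([n]\cup\cL)$ occurs in the sequence $(\mu_k)$.

Besides $w$ we use the weight $w^2$, and the weight $w^{(k)}$ that equals $w^2$ on $\cL_1\cup\dots\cup\cL_{k-1}$ and equals $w$ elsewhere. Note that $w\le w^{(k)}\le w^2$.

\smallskip
\emph{Step 2: The elements $K_k$.}
Define
\[
K_k=\frac{\kappa_k}2\sum_{a\in\cA}\sum_{j=0}^{J-1}\gamma_{k,a,j}\gamma_{k,a,j+1}.
\]
Then $\norm{K_k}\le4J\kappa_k$. The commutator of $\gamma_{k,a,j}\gamma_{k,a,j+1}$ with a monomial is either zero, or $\pm2$ times a monomial in which one of these two generators has been replaced by the other. This does not change the weight. Thus $\ad K_k$ has operator norm at most $8J\kappa_k$ with respect to each of the weighted norms above.

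We have $[K_k,\gamma_{k,a,j}]=\kappa_k(\gamma_{k,a,j-1}-\gamma_{k,a,j+1})$, where terms with last index outside $\{0,\dots,J\}$ are omitted. Write $\kappa_k^j\varphi_{k,j}(s)$ for the coefficient of $\gamma_{k,a,0}$ in $e^{s\ad K_k}(\gamma_{k,a,j})$. The exponential series shows that
\begin{equation}\label{eq:phi}
|\varphi_{k,j}(s)-s^j/j!|\le e^2\kappa_k\qquad(0\le s\le1).
\end{equation}

\smallskip
\emph{Step 3: A surjective linear map.}
The algebra generated by $\Omega_n$ and $\Cl(\cL_1\cup\dots\cup\cL_{k-1})$ commutes with $\fE_n$. Let $\cO_k$ be the real space of its odd self-adjoint elements. Consider the real linear map
\[
\Phi\colon\cO_k^{\cA\times\{0,\dots,J\}}\to\fF_k,\qquad\Phi(o)=\sum_{a,j}a\,m_j\,o_{a,j},
\]
with the $w^2$-norm on both sides. We claim that $\Phi$ has a real linear right inverse of norm at most $C_0$, where $C_0\lesssim1$.

An odd element $y\in\fF_k$ has a unique expansion $y=\sum_\nu\nu y_\nu$, where $\nu$ runs over the monomials of $\fE_n$ and $y_\nu\in\cO_k+\mathrm i\cO_k$. Moreover, $\sum_\nu\norm{y_\nu}_{w^2}=\norm y_{w^2}$. Express each $\nu$ once and for all as a complex linear combination of the $m_j$ and the $\gamma_1\gamma_2m_j$, and separate the resulting coefficients into real and imaginary parts. This gives a preimage of $y$ that uses only $a\in\{1,\mathrm i\}\cdot\{1,\gamma_1\gamma_2\}$. For even $y$ we write $y=\gamma_1(\gamma_1y)$ and use the other four elements of $\cA$. The claim follows.

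\smallskip
\emph{Step 4: The elements $h_k$.}
Put $M=e^{\norm G_w+1}\norm c_w$ and $C_1=2C_0M$. Since $w=1$ on $[n]$, these numbers do not depend on $L$. We assume that $(C_1+8J)\rho\le1$, and we construct $h_k\in\fF_{k+1}$ recursively so that
\begin{equation}\label{eq:hbounds}
\norm{h_k}_{w^{(k)}}\le C_1w_k^{-3/2}\qquad\text{and}\qquad\norm{h_k}_{w^2}\le C_1w_k^{-1/2}.
\end{equation}
Suppose that this has been done for all indices below $k$. Write $K_{<k}$ and $h_{<k}$ for the corresponding partial sums, and put
\[
G_k=G+K_{<k}+h_{<k},\qquad T_k=e^{G_k}e^{-K_{<k}}c .
\]
Both are even elements of $\fF_k$, and $T_k$ is unitary. The element $e^{G_k}e^{-K_{<k}}$ is the value at $1$ of the exponential of the operator
\[
y\mapsto(G+h_{<k})y+[K_{<k},y].
\]
By \eqref{eq:summable}, \eqref{eq:hbounds} and Step 2, we get $\norm{T_k}_{w^2}\le M$. We also see that $\ad G_k-\ad G$ has operator norm at most $(2C_1+8J)\rho$ for the $w^2$-norm. Together with \eqref{eq:phi}, this shows that the map
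\[
\Phi_k(o)=\sum_{a,j}a\int_0^1\varphi_{k,j}(s)\,e^{s\ad G_k}(q\,o_{a,j})\,ds
\]
differs from $\Phi$ by an operator of norm $\lesssim\rho$. If $L$ is large enough, independently of $k$, a Neumann series gives a right inverse of $\Phi_k$ of norm at most $2C_0$. Choose $o$ with
\begin{equation}\label{eq:o}
\Phi_k(o)=\mu_kT_k^*,\qquad\norm o_{w^2}\le C_1w(\mu_k)^2\le C_1w_k^{1/4},
\end{equation}
and define
\[
h_k=w_k^{-3}\sum_{a,j}\kappa_k^{-j}\,q\,o_{a,j}\,\gamma_{k,a,j}.
\]
The self-adjoint odd elements $o_{a,j}$ and $\gamma_{k,a,j}$ anticommute with each other and commute with $q$. Hence $h_k$ is even and skew, and $h_k=qh_kq$. Since $\norm q_{w^2}=1$ and $\kappa_k^{-j}\le w_k^{1/4}$, both estimates in \eqref{eq:hbounds} follow from \eqref{eq:o}. This completes the recursion. Property (i) holds for large $L$ by \eqref{eq:summable}.

\smallskip
\emph{Step 5: The error estimate.}
Put $H=G_k+K_k$ and $Y(s)=e^{s(H+h_k)}e^{-sH}$. As $K_k$ commutes with $\fF_k$, we have $T_{k+1}=Y(1)T_k$. Furthermore, $Y'(s)=Y(s)\,e^{s\ad H}(h_k)$, and the operator norm of $\ad H$ for the $w^{(k)}$-norm is $\lesssim1$. The Dyson series for $Y$ therefore gives
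\[
D_k:=T_{k+1}-T_k=F_kT_k+R_k,\qquad F_k=\int_0^1e^{s\ad H}(h_k)\,ds,
\]
where $D_k$ and $R_k$ are even and
\begin{equation}\label{eq:dyson}
\norm{D_k}_{w^{(k)}}\lesssim w_k^{-3/2},\qquad\norm{R_k}_{w^{(k)}}\lesssim w_k^{-3}.
\end{equation}
In particular $T=T_k+\sum_{l\ge k}D_l$, with convergence in $X_w$.

The even elements $G_k$ and $T_k$ commute with all the $\gamma_{k,a,j}$. Thus
\[
e^{s\ad H}(q\,o_{a,j}\gamma_{k,a,j})=e^{s\ad G_k}(q\,o_{a,j})\;e^{s\ad K_k}(\gamma_{k,a,j}).
\]
If $y\in\fF_k$ is odd and $\gamma,\gamma'$ are generators indexed by $\cL_k$, then $[y\gamma',\gamma]$ equals $2y$ when $\gamma=\gamma'$ and vanishes otherwise. We set $Z_a=\frac12w_k^3\gamma_{k,a,0}$ and obtain from \eqref{eq:o} that
\[
\sum_aa[F_kT_k,Z_a]=\Phi_k(o)T_k=\mu_k .
\]
Since $[T_k,Z_a]=0$, it follows that
\begin{equation}\label{eq:error}
\sum_aa[T,Z_a]-\mu_k=\sum_aa\Bigl[R_k+\sum_{l>k}D_l,\;Z_a\Bigr].
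\end{equation}

The commutator of an even monomial with $\gamma_{k,a,0}$ is zero unless the monomial contains $\gamma_{k,a,0}$. In that case it is $\pm2$ times the monomial with $\gamma_{k,a,0}$ deleted. This generator has weight $w_k$ for $w^{(k)}$, and weight $w_k^2$ for $w^{(l)}$ when $l>k$. Hence
\[
\norm{[R_k,\gamma_{k,a,0}]}_w\le2w_k^{-1}\norm{R_k}_{w^{(k)}},\qquad\norm{[D_l,\gamma_{k,a,0}]}_w\le2w_k^{-2}\norm{D_l}_{w^{(l)}}.
\]
By \eqref{eq:dyson}, the monotonicity of $(w_l)$, and \eqref{eq:summable}, the $w$-norm of \eqref{eq:error} is
\[
\lesssim w_k^{-1}+w_k\sum_{l>k}w_l^{-3/2}\le\sum_{l\ge k}w_l^{-1/2}\le\rho .
\]
For large $L$ it is therefore at most $1/2$ for every $k$. Finally, $\norm Z=4w_k^3=4L^3w(\mu_k)^{24}$. This proves (ii).
\end{proof}

\subsection{Removal of the loss}

For tuples $T=(T_i)_{i\in[24]}$ and $Z=(Z_{i,a})_{i\in[24],\,a\in\cA}$, put
\[
\Lambda_T(Z)=\sum_{i=1}^{24}\sum_{a\in\cA}a[T_i,Z_{i,a}].
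\]
In the following statement it is essential that $C$ is chosen before $\delta$.

\begin{prop}\label{prop:uniform}
Let $n\ge3$ be odd, let $G_1,\dots,G_{24}$ be regular in $\fE_n$, let $c_1,\dots,c_{24}\in\fE_n$ be unitary, and let $\sigma>0$. There is a constant $C\ge1$ with the following property. For every $\delta>0$, and every finite set $I\subset\N\setminus[n]$ whose cardinality is sufficiently large in terms of $\delta$, there are even skew elements
\[
K_i\in\Cl(I),\qquad h_i\in q_n\Cl([n]\cup I)q_n,\qquad\norm{K_i}+\norm{h_i}\le\sigma,
\]
such that the unitaries $T_i=e^{G_i+K_i+h_i}e^{-K_i}c_i$ satisfy:
\begin{enumerate}
\item[$(*)$] If $S\subset\N$ is finite and disjoint from $[n]\cup I$, and $z\in\Cl([n]\cup S)$, then there is a tuple $Z$ with entries in $\Cl(I\cup S)$ such that
\[
\norm Z\le C\norm z\qquad\text{and}\qquad\norm{\Lambda_T(Z)-z}\le\delta\norm z .
\]
\end{enumerate}
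\end{prop}

\begin{proof}
Choose disjoint infinite sets $\cL^1,\dots,\cL^{24}\subset\N\setminus[n]$ with union $\cL$. Apply Proposition \ref{prop:loss} to each $(G_i,c_i,\sigma,\cL^i)$. This gives even unitaries $\widetilde T_i\in\Cl([n]\cup\cL^i)$, and weights that combine to a weight $w$ on $[n]\cup\cL$. Let $C'$ be the largest of the $24$ constants.

Let $\mu$ be a monomial of $\Cl([n]\cup\cL)$. Its weight is the product of the weights of its parts in $\cL^1,\dots,\cL^{24}$. Choose $i$ for which this part has least weight, and write $\mu=\pm\mu'\nu$ with monomials $\mu'\in\Cl([n]\cup\cL^i)$ and $\nu\in\Cl(\cL\setminus\cL^i)$. Then
\[
w(\mu')^{24}\le w(\mu).
\]
Let $(Z_a)$ be given by Proposition \ref{prop:loss}(ii) for $\widetilde T_i$ and $\mu'$. Define $\cS\mu$ to be the tuple with entries $\pm Z_a\nu$ in the positions $(i,a)$, with the same sign as above, and zero elsewhere. Because $\widetilde T_i$ commutes with $\nu$, we have $[\widetilde T_i,Z_a\nu]=[\widetilde T_i,Z_a]\nu$. Therefore
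\[
\norm{\cS\mu}\le C'w(\mu),\qquad\norm{\Lambda_{\widetilde T}(\cS\mu)-\mu}_w\le\tfrac12w(\nu)\le\tfrac12w(\mu).
\]
As $X_w$ is a weighted $\ell^1$-space, $\cS$ extends to a bounded linear map from $X_w$ to $\Cl(\cL)^{[24]\times\cA}$. Moreover, $\Lambda_{\widetilde T}\cS-\id$ is an operator on $X_w$ of norm at most $1/2$, so $\Lambda_{\widetilde T}\cS$ is invertible on $X_w$. In particular, for each of the $2^n$ monomials $\mu$ of $\Cl([n])$, there is a tuple $\widetilde Z(\mu)$ with entries in $\Cl(\cL)$ such that
\[
\Lambda_{\widetilde T}(\widetilde Z(\mu))=\mu .
\]
Set $C=\sum_\mu(1+\norm{\widetilde Z(\mu)})$.

Now let $\delta>0$. Truncate the series in the exponents of each $\widetilde T_i$, and approximate the entries of the $\widetilde Z(\mu)$ by finite linear combinations of monomials. We obtain elements $K_i,h_i,T_i$ of the required form, and tuples $Z(\mu)$ with
\[
\sum_\mu\norm{Z(\mu)}\le C,\qquad\norm{\Lambda_T(Z(\mu))-\mu}\le2^{-n}\delta .
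\]
These data involve finitely many indices from $\cL$. If $I$ has at least that many elements, we may relabel those indices so that they lie in $I$.

Finally, an element $z\in\Cl([n]\cup S)$ has an expansion $z=\sum_\mu\mu z_\mu$ over the monomials of $\Cl([n])$, with $z_\mu\in\Cl(S)$. Here $\norm{z_\mu}\le\norm z$, since $z_\mu$ is the image of $\mu^*z$ under the trace-preserving conditional expectation onto $\Cl(S)$. Each $T_i$ commutes with $\Cl(S)$. Hence the tuple $Z=\sum_\mu Z(\mu)z_\mu$ satisfies $\Lambda_T(Z)=\sum_\mu\Lambda_T(Z(\mu))z_\mu$, and $(*)$ follows.
\end{proof}

\section{The completeness theorems}\label{sec:main}

\subsection{The CAR algebra}

We now apply Proposition \ref{prop:uniform} repeatedly. Each application changes a tuple $T$, and so disturbs the commutators that were formed with it earlier. We therefore use three tuples in rotation, and the disturbance caused by one of them is corrected by another.

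\begin{thm}\label{thm:clifford}
Let $\fB$ be a locally complete subalgebra of a unital $C^*$-algebra. If $\fB$ contains a Clifford system, then it contains the $C^*$-algebra $\Cl(\N)$ generated by that system.
\end{thm}

\begin{proof}
Fix $x\in\Cl(\N)$, and let $(\lambda_p)$ be as in Lemma \ref{lem:series}.

\smallskip
\emph{Step 1: The exponentials.}
We will choose odd integers $3=n_0<n_1<\cdots$. Put $I_p=[n_p]\setminus[n_{p-1}]$ and $\fA_p=\Cl([n_p])$. For $i\in[24]$ we will also construct skew elements $G_{p,i},P_{p,i}\in\fE_{n_p}$. They are zero for $p=0,1,2$, and for $p\ge3$ they have the form
\begin{equation}\label{eq:update}
G_{p,i}=G_{p-3,i}+v_{p,i}+K_{p,i}+h_{p,i},\qquad P_{p,i}=P_{p-3,i}+K_{p,i}.
\end{equation}
Start with $\eta_2=1$. Stage $p\ge1$ of the construction has two parts.

(a) Put $\sigma_{p+2}=2^{-p-4}\eta_{p+1}$. By Lemma \ref{lem:regular}, choose skew elements $v_{p+2,i}\in\fD\cap\fE_{n_{p-1}}$ of norm at most $\sigma_{p+2}$ such that $G_{p-1,i}+v_{p+2,i}$ is regular in $\fE_{n_{p-1}}$. Let $C_{p+2}$ be the constant of Proposition \ref{prop:uniform} for the data
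\[
n=n_{p-1},\qquad G_i=G_{p-1,i}+v_{p+2,i},\qquad c_i=e^{-P_{p-1,i}},\qquad\sigma=\sigma_{p+2}.
\]
Put $\eta_{p+2}=\min(\eta_{p+1},\lambda_{p+2}/C_{p+2})$.

(b) Choose an odd $n_p>n_{p-1}$ and an element $x_p\in\fA_p$ with
\begin{equation}\label{eq:xp}
\norm{x-x_p}\le\eta_{p+2}/4 .
\end{equation}
If $p\ge3$, take $n_p$ so large that Proposition \ref{prop:uniform}, for the data fixed in part (a) of stage $p-2$, applies with $I=I_p$ and $\delta=\eta_{p+2}/4$. Let $K_{p,i}$ and $h_{p,i}$ be the resulting elements, and define $G_{p,i},P_{p,i}$ by \eqref{eq:update}.

Each choice depends only on earlier ones, and $\eta_p$ decreases to zero. Set
\[
T_{p,i}=e^{G_{p,i}}e^{-P_{p,i}},\qquad\Lambda_p=\Lambda_{(T_{p,i})_i}.
\]
Since $K_{p,i}$ commutes with $P_{p-3,i}$, the $T_{p,i}$ with $p\ge3$ are exactly the unitaries supplied by Proposition \ref{prop:uniform}. The exponential is $1$-Lipschitz on skew elements, so
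\begin{equation}\label{eq:T}
T_{p,i}\in\Cl([n_{p-3}]\cup I_p),\qquad\norm{T_{p,i}-T_{p-3,i}}\le3\sigma_p\qquad(p\ge3).
\end{equation}

\smallskip
\emph{Step 2: The tuples $Z_p$.}
For $p\ge3$ we construct tuples $Z_p$ with entries in $\Cl(I_{p-2}\cup\dots\cup I_{p+1})$, and remainders $r_p\in\fA_{p+1}$, such that
\begin{equation}\label{eq:Zr}
\norm{Z_p}\le\lambda_p,\qquad\norm{r_p}\le\eta_{p+2}/4 .
\end{equation}
Put $r_1=r_2=0$ and $W_0=W_1=W_2=0$. As the construction proceeds, we write
\[
W_p=W_{p-3}+Z_p,\qquad s_p=(\Lambda_p-\Lambda_{p-3})(W_{p-3})\qquad(p\ge3).
\]

Suppose that $Z_l$ and $r_l$ have been defined for $l<p$. Then $s_{p+1}$ is already defined, and we put
\[
z_p=x_{p-1}-x_{p-2}+r_{p-2}-s_{p+1}.
\]
The entries of $W_{p-2}$ lie in $\fA_{p-1}$, and $\norm{W_{p-2}}\le1$. By \eqref{eq:T},
\[
s_{p+1}\in\Cl([n_{p-1}]\cup I_{p+1}),\qquad\norm{s_{p+1}}\le6\sigma_{p+1}\le\eta_p/4 .
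\]
Together with \eqref{eq:xp} and \eqref{eq:Zr}, this gives $\norm{z_p}\le\eta_p\le1$. It also shows that $z_p$ involves no generator indexed by $I_p$. We may therefore apply $(*)$ with $n=n_{p-3}$, $I=I_p$ and $S=I_{p-2}\cup I_{p-1}\cup I_{p+1}$. We obtain a tuple $Z_p$ with $\norm{Z_p}\le C_p\eta_p\le\lambda_p$ for which
\[
r_p=z_p-\Lambda_p(Z_p)
\]
lies in $\fA_{p+1}$ and satisfies \eqref{eq:Zr}.

\smallskip
\emph{Step 3: Passage to the limit.}
For $p\ge2$ let $y_p=\sum_{l=p-2}^p\Lambda_l(W_l)$. Then $y_2=0$ and $s_3=0$, and for $p\ge3$,
\[
y_p-y_{p-1}=\Lambda_p(W_p)-\Lambda_{p-3}(W_{p-3})=s_p+z_p-r_p .
\]
Summing these identities, we obtain
\[
y_p=x_{p-1}-x_1-s_{p+1}-r_{p-1}-r_p\longrightarrow x-x_1 .
\]
As $p\to\infty$ through a residue class $t$ modulo $3$, the elements $G_{p,i}$ and $P_{p,i}$ and the tuples $W_p$ converge in norm. Denote the limits by $G^t_i$, $P^t_i$ and $W^t$. Then
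\begin{equation}\label{eq:formula}
x=x_1+\sum_{t=0}^2\sum_{i=1}^{24}\sum_{a\in\cA}a\bigl[e^{G^t_i}e^{-P^t_i},\,W^t_{i,a}\bigr].
\end{equation}

It remains to see that the right side lies in $\fB$. Every element involving finitely many generators lies in $\fB$. Fix $t$ and $i$. The skew elements $v_{p,i}$ commute with each other because they lie in $\fD$. The skew elements $K_{p,i}$ commute because they are even and have disjoint supports. The skew elements $h_{p,i}$ commute because they lie in the orthogonal corners defined by the projections $q_{n_{p-3}}$. By local completeness, the sum of each of these three series over $p\equiv t\pmod 3$ belongs to $\fB$. Hence $G^t_i$ and $P^t_i$ belong to $\fB$, and so do their exponentials. Finally, $W^t_{i,a}\in\fB$ by \eqref{eq:Zr} and Lemma \ref{lem:series}. Thus $x\in\fB$ by \eqref{eq:formula}.
\end{proof}

\begin{cor}\label{cor:CAR}
The only norm dense, locally complete subalgebra of $M_{2^\infty}$ is $M_{2^\infty}$ itself.
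\end{cor}

\begin{proof}
Combine Lemma \ref{lem:system} and Theorem \ref{thm:clifford}.
\end{proof}

\subsection{The hyperfinite factor}

To pass from the norm topology to the weak one, we use the following form of the noncommutative Lusin theorem.

\begin{thm}[{\cite{Sai}; see also \cite[Thm.~II.4.15]{Tak}}]\label{thm:lusin}
Let $\fA$ be a $\sigma$-weakly dense $C^*$-subalgebra of a von Neumann algebra $\fM$, and let $\omega$ be a normal state on $\fM$. For every $x\in\fM$ and $\varepsilon>0$ there are $a\in\fA$ and a projection $e\in\fM$ with $xe=ae$ and $\omega(1-e)<\varepsilon$.
\end{thm}

The projection in this theorem need not belong to $\fB$. In the next proof we replace it by one that does, and then recover $x$ from its graph.

\begin{thm}\label{thm:R}
The only $\sigma$-weakly dense, locally weakly closed subalgebra of $\fR$ is $\fR$ itself.
\end{thm}

\begin{proof}
Let $\fB$ be such a subalgebra. By Lemma \ref{lem:system} and Theorem \ref{thm:clifford}, it contains a $\sigma$-weakly dense $C^*$-subalgebra $\Cl(\N)$ of $\fR$. Put $f=(1+\gamma_1)/2$. Since $\gamma_2f\gamma_2=1-f$, it suffices to show that every $x\in(1-f)\fR f$ lies in $\fB$.

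For $y\in\fR$, let $\rk(y)$ be the trace of the support of $y^*y$. This function is subadditive, vanishes only at zero, and does not increase when $y$ is multiplied on either side. By Theorem \ref{thm:lusin}, there are $a_m\in\fB$ with $\rk(x-a_m)\le2^{-m}$. For fixed $m$, the kernel projections of the elements
\[
\sum_{k=m}^l(a_{k+1}-a_k)^*(a_{k+1}-a_k),\qquad l\ge m,
\]
lie in $\fB$ and decrease with $l$. Their limit $e_m$ therefore lies in $\fB$. The projections $e_m$ increase, and $\tau(1-e_m)\le2^{2-m}$. Since $a_me_m=a_ke_m$ for all $k\ge m$, we have $\rk((x-a_m)e_m)=0$. Thus $xe_m=a_me_m\in\fB$.

The element $y=f+x$ is an idempotent with $y(1-f)=0$. The range projections of the elements $ye_m\in\fB$ lie in $\fB$, and they increase to the range projection $P$ of $y$. Hence $P\in\fB$. The identity
\[
Py+(1-f)(1-y)=1
\]
shows that the row $(P,\,1-f)$ has a right inverse. So the positive element $P+1-f$ is invertible, and its inverse lies in $\fB$ by functional calculus. Since $y(P+1-f)=P$, we conclude that
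\[
x=P(P+1-f)^{-1}-f\in\fB .\qedhere
\]
\end{proof}

\end{document}
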